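\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{mathrsfs}
\usepackage{cite}

\newcommand{\gr}{\mathop{\mathrm{gr}}\nolimits}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\newcommand{\supp}{\mathop{\mathrm{supp}}\nolimits}
\newcommand{\Hom}{\mathop{\mathrm{Hom}}\nolimits}
\newcommand{\Ext}{\mathop{\mathrm{Ext}}\nolimits}
\newcommand{\Dih}{\mathop{\mathrm{Dih}}\nolimits}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\til}[1]{\widetilde{#1}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\numberwithin{equation}{section}

\title[Multiplicative bases for group algebras]{Filtered multiplicative bases for group algebras of finite $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Filtered multiplicative basis, group algebra, $p$-group, derivation, $\mathscr R$-trivial monoid}
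\subjclass[2020]{16S34, 20C05, 20D15, 20M25}

\begin{document}

\begin{abstract}
Bautista, Gabriel, Roiter and Salmer\'on asked in 1985 which group algebras have a filtered multiplicative basis. We answer this question for all finite $p$-groups and all fields of characteristic $p$. If $p$ is odd, then the group must be abelian. If $p=2$, then the groups are the direct products of an explicit kind of central extension of a product of dihedral groups with semidihedral groups and, when the field contains a primitive cube root of unity, quaternion groups of order~$8$. The main tool is to apply derivations to the relations satisfied by the basis.
\end{abstract}
\maketitle

\section{Introduction}

A basis of a finite dimensional algebra is a \emph{filtered multiplicative basis} if the product of two basis elements is always a basis element or zero, and the radical is spanned by part of the basis. The notion goes back to Kupisch~\cite{Kupisch}. Bautista, Gabriel, Roiter and Salmer\'on~\cite{BGRS} proved that every algebra of finite representation type over an algebraically closed field has such a basis, and asked when a group algebra has one. Landrock and Michler~\cite{LM} had already found a negative example, the smallest Janko group in characteristic~$2$.

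Subsequent work has concentrated on the algebra $KG$ of a finite $p$-group $G$ over a field $K$ of characteristic $p$. A basis exists if $G$ is abelian, and Paris~\cite{Paris} gave nonabelian examples with $p=2$. Bovdi~\cite{Bovdi1,Bovdi2} considered metacyclic groups, powerful groups and groups with a cyclic subgroup of index $p^2$. Balogh~\cite{Balogh} considered groups of order at most $p^4$ and of order $2^5$. Bovdi, Grishkov and Siciliano~\cite{BGS1,BGS2} studied the passage to the associated graded algebra, and showed that restricted enveloping algebras of Lie algebras of class two have no such basis when $p$ is odd. For odd $p$ it has remained open whether there is any nonabelian example, and for $p=2$ only special families have been treated.

This is also a question about semigroups, since a local algebra has a filtered multiplicative basis precisely when it is a block of the algebra of a finite $\mathscr R$-trivial monoid. Steinberg~\cite{Steinberg} recently proved that unital integral semigroup rings of $\mathscr R$-trivial semigroups have bound quiver presentations. His key idea is to establish linear independence by constructing derivations, with values in bimodules of rank one, that are dual to the proposed arrows. We take this idea as our starting point. For a group algebra, the derivations dual to the arrows lift to derivations of the algebra into itself. They can therefore be composed and applied to relations, and very few relations between words survive this test.

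In this paper we determine all pairs $(K,G)$ as above for which $KG$ has a filtered multiplicative basis. For odd $p$ this happens only if $G$ is abelian. For $p=2$ it happens if and only if $G$ is a direct product of a binomial group, some semidihedral groups and some copies of $Q_8$, where $Q_8$ is allowed only if $K$ contains a primitive cube root of unity. Binomial groups, defined in Section~4, are central extensions of products of dihedral groups subject to a linear independence condition on powers of the generators. We do not treat groups whose order is not a prime power.

For $p=2$ our answer does not agree with all of the published lists. The nonabelian metacyclic groups listed in~\cite{Bovdi1} are the dihedral groups and $Q_8$, but the semidihedral groups and $C_4\rtimes C_4$ also have filtered multiplicative bases. These bases are written down in Section~4 and can be checked by hand. None of the earlier lists is used in our proofs.

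The paper is organized as follows. Section~2 collects standard facts. In Section~3 we introduce the derivations and settle the case of odd characteristic. Section~4 constructs bases in characteristic~$2$. Section~5 determines the relations that an arbitrary basis can satisfy in characteristic~$2$, and Section~6 recovers the group from them and completes the classification.

\section{Filtered multiplicative bases}

Throughout, $K$ is a field of characteristic $p>0$ and $A$ is a finite dimensional local $K$-algebra with radical $J$ and augmentation $\varepsilon\colon A\to A/J=K$. Put $R=\gr A=\bigoplus J^n/J^{n+1}$. An element of $J^n\setminus J^{n+1}$ has \emph{level} $n$, and its \emph{leading term} is its class in $R_n=J^n/J^{n+1}$. We write $[a,b]=ab-ba$, and reserve $(g,h)$ for group commutators. The following is well known; cf.~\cite{Bovdi1,BGS2}.

\begin{Prop}\label{p:words}
Let $\mathfrak B$ be a filtered multiplicative basis of $A$ and let $X$ be its set of elements of level $1$. Then $X$ maps to a basis of $R_1$, and $\mathfrak B$ is the set of nonzero values in $A$ of words in $X$. The distinct nonzero values in $R$ of words in $X$ are linearly independent, and two words with the same nonzero value in $R$ are equal in $A$.
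\end{Prop}
\begin{proof}
The unique element of $\mathfrak B\setminus J$ equals its own square, and so is $1$. The ideal $J^n$ is spanned by the nonzero products of $n$ elements of $\mathfrak B\cap J$, and these form a subset of $\mathfrak B$. Hence the leading terms of the elements of $\mathfrak B$ form a basis of $R$, and an element of $\mathfrak B$ of level $n$ is a product of $n$ elements, necessarily of level $1$. All the assertions follow.
\end{proof}

We call the elements of $X$ \emph{generators}. Distinct nonzero values of words remain linearly independent in any quotient of $R$ by an ideal generated by words. Two words with the same nonzero value in such a quotient are equal in $R$, and hence in $A$.

The next proposition explains the connection with semigroups. A finite monoid is \emph{aperiodic} if its subgroups are trivial. Every $\mathscr R$-trivial monoid is aperiodic.

\begin{Prop}\label{p:monoid}
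The following are equivalent if $A\neq K$.
\begin{enumerate}
\item $A$ has a filtered multiplicative basis.
\item $A$ is a direct factor of the algebra of a finite $\mathscr R$-trivial monoid.
\item $A$ is a direct factor of the algebra of a finite aperiodic monoid.
\end{enumerate}
\end{Prop}
\begin{proof}
If $\mathfrak B$ is as in (1), then $M=\mathfrak B\cup\{0\}$ is $\mathscr R$-trivial and $KM\cong A\times K$. Trivially (2) implies (3). Let $M$ be as in (3). Its image $M'$ in $A$ is aperiodic, and so consists of $1$ and elements of $J$, including $0$. The projection $KM\to A$ has idempotent kernel and factors through the contracted algebra $K_0M'$, which is local. A proper idempotent ideal of $K_0M'$ is zero. Thus $K_0M'\cong A$, and $M'\setminus\{0\}$ is the required basis.
\end{proof}

Let $G$ be a finite $p$-group and $A=KG$. We write $G^q$ for the subgroup generated by $q$th powers and put $G_{(n)}=G\cap(1+J^n)$, so that $G_{(2)}$ is the Frattini subgroup. By the theorems of Jennings~\cite{Jennings} and Quillen~\cite{Quillen}, $R$ is the restricted enveloping algebra of the restricted Lie algebra
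\[L=\bigoplus_{n\geq 1}K\otimes G_{(n)}/G_{(n+1)},\]
which is generated by $L_1=R_1$. Here $g\in G_{(n)}$ corresponds to the class of $g-1$ in $R_n$. In particular, $R$ is a Hopf algebra in which the elements of $R_1$ are primitive. Subalgebras generated by elements of $L$, and quotients by ideals generated by elements of $L$, are again restricted enveloping algebras. By the Poincar\'e--Birkhoff--Witt (PBW) theorem, the restricted enveloping algebra of a Lie algebra of dimension $d$ has dimension $p^d$, and it is free over the enveloping algebra of any restricted subalgebra.

We also need the basic facts about quaternion algebras in characteristic~$2$; see~\cite{Knus}. Let $\mathcal O$ be a commutative $\mathbb F_2$-algebra and $\alpha,\beta,\kappa\in\mathcal O$. The $\mathcal O$-algebra with generators $a,b$ and relations $a^2=\alpha$, $b^2=\beta$, $[a,b]=\kappa$ has basis $1,a,b,ab$. Each of its elements $\rho$ satisfies
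\begin{equation}\label{eq:quadratic}
\rho^2=\tr(\rho)\rho+N(\rho),
\end{equation}
where $\tr(\rho)$ is $\kappa$ times the coefficient of $ab$ in $\rho$. Moreover, $\tr(\rho\rho')=\tr(\rho'\rho)$, and the norm $N$ is multiplicative with values in $\mathcal O$. Finally, suppose that $\rho^2=e\rho+n$ in an $\mathbb F_2$-algebra, with $e,n$ central, and that $m\geq 2$ is a power of $2$. Repeated squaring gives
\begin{equation}\label{eq:power}
\rho^m=e^{m-1}\rho+\sum_{j=1,2,4,\ldots,m/2}e^{m-2j}n^j.
\end{equation}

\section{Derivations}

Suppose that $A=KG$ has a filtered multiplicative basis with generators $X$. Each $\varphi\in\Hom(G,K)$ defines a derivation $D_\varphi$ of $A$ by $D_\varphi(g)=\varphi(g)g$. Since $\Hom(G,K)$ is dual to $J/J^2$, for each $x\in X$ there is a derivation $D_x$ of this form such that $\varepsilon(D_xv)$ is the coefficient $\langle v,x\rangle$ of $x$ in $v$, for all $v\in A$. The maps $\varepsilon D_x$ are the derivations into the trivial bimodule that play the role of those in~\cite{Steinberg}. A derivation lowers the level by at most one. Thus $D_x$ induces a derivation $\partial_x$ of $R$, with $\partial_x(x')=\delta_{x,x'}$ for $x'\in X$.

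\begin{Lemma}\label{l:two.letters}
Let $F=K\langle x,y\rangle/(x^p,y^p)$. Let $u$ be a nonzero word of length $n\geq 2$ in $F$, and let $v$ be either $0$ or a nonzero word of length $n$ different from $u$. If $\partial_x$ and $\partial_y$ annihilate $u-v$, then $\{u,v\}=\{(xy)^m,(yx)^m\}$ for some $m$. If $p$ is odd, then $m=1$.
\end{Lemma}
\begin{proof}
A nonzero word is a product of runs, that is, maximal powers of a letter, each of length less than $p$. The element $\partial_xu$ is the sum, over the $x$-runs of $u$, of the length of the run times the word obtained by shortening that run. Different runs give different words. The term coming from a run vanishes only if the run is a single letter lying between two runs of total length at least $p$. Call the remaining runs \emph{active}. The first and last runs are active, and so $v\neq 0$.

Say $u$ begins with the run $x^a$. Suppose that $v$ begins with the run $x^b$, where we may assume $a\geq b$. One term of $\partial_xv$ begins with exactly $b-1$ letters $x$. All terms of $\partial_xu$ begin with exactly $a$ letters $x$, except the term coming from the first run, which begins with $a-1$. Hence $a=b$ and these two terms agree, which gives the contradiction $u=v$.

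Thus $v$ begins with $y$, as does every term of $\partial_xv$. It follows that $a=1$ and that the first run is the only active $x$-run of $u$. By symmetry, $\partial_yv$ is a single word with coefficient $1$. Therefore $u$ has exactly one active $y$-run, and this has length $1$. It must be the last run of $u$. All runs other than the first and last are inactive, and hence are single letters. So $u=(xy)^m$, and if $m\geq 2$, then inactivity forces $2\geq p$. Symmetrically, $v=(yx)^m$.
\end{proof}

Let $\ov R$ be the quotient of $R$ by the ideal generated by the $x^p$ with $x\in X$. The derivations $\partial_x$ pass to $\ov R$. For distinct $x,y\in X$, let $\ov R_{xy}$ be the subalgebra they generate.

\begin{Cor}\label{c:braid}
For distinct $x,y\in X$, there is an integer $m=m(x,y)$ such that $(xy)^m=(yx)^m$ in $A$, and $m=1$ if $p$ is odd. If $p=2$, then $m$ is a power of $2$, and the alternating words of length at most $2m$, with the two words of length $2m$ identified, form a basis of $\ov R_{xy}$.
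\end{Cor}
\begin{proof}
The kernel of $F\to\ov R_{xy}$ is nonzero and is stable under $\partial_x$ and $\partial_y$. It is spanned by words and by differences of words of equal length, at least $2$. Its lowest component is annihilated by both derivations, and so is spanned by an element $(xy)^m-(yx)^m$ by Lemma~\ref{l:two.letters}. These two words have the same nonzero value in $\ov R$, and hence are equal in $A$. If $p=2$, then this relation kills all longer words of $F$. Thus $\dim\ov R_{xy}=4m$, which is a power of $2$ by the PBW theorem.
\end{proof}

\begin{Thm}\label{t:odd}
Let $p$ be odd and $G$ a finite $p$-group. Then $KG$ has a filtered multiplicative basis if and only if $G$ is abelian.
\end{Thm}
\begin{proof}
If there is such a basis, then the generators commute by Corollary~\ref{c:braid}. If $G$ is abelian, then $KG$ is a tensor product of truncated polynomial algebras, and the monomials form such a basis.
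\end{proof}

The proof of necessity used only the derivations $\partial_x$ of $R$. These exist whenever $A$ is a local Hopf algebra: take $\partial_x=(x^*\otimes 1)\Delta$ on the graded Hopf algebra $R$, where $x^*$ is the coefficient of $x$. So in odd characteristic every finite dimensional local Hopf algebra with a filtered multiplicative basis is commutative. This includes the restricted enveloping algebras studied in~\cite{BGS1}.

\section{Constructing bases in characteristic two}

From now on $p=2$, and $q$ always denotes one of $2,4,8,\ldots$. Write $\Dih(4m)$ for the dihedral group of order $4m$. Call a finite $2$-group $H$ \emph{binomial} if it has a central subgroup $C$ and elements $g_1,h_1,\ldots,g_r,h_r$, with $r\geq 0$, such that:
\begin{enumerate}
\item $C\cap H'=1$ and $H/C=\Dih(4m_1)\times\cdots\times\Dih(4m_r)$, with each $m_i\geq 2$;
\item $g_i,h_i$ map to two involutions generating the $i$th factor;
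\item for each $q$, the distinct nontrivial cosets among the $g_i^qC^q$ and $h_i^qC^q$, for $1\leq i\leq r$, are linearly independent in the $\mathbb F_2$-space $C^{q/2}/C^q$.
\end{enumerate}
Abelian and dihedral groups are binomial, and so is the direct product of a binomial group with a dihedral group. The group $C_4\rtimes C_4=\langle a,b\mid a^4=b^4=1,\ a^b=a^{-1}\rangle$ is binomial, with $C=\langle b^2\rangle$, $g_1=b$ and $h_1=ab$. Two-generated groups with dihedral central quotient, and generators with central squares, also underlie the counterexamples to the modular isomorphism problem in~\cite{GMR}.

\begin{Prop}\label{p:binomial}
If $H$ is binomial, then $KH$ has a filtered multiplicative basis.
\end{Prop}
\begin{proof}
Call the cosets in (3) \emph{marked}. Squaring maps $C^{q/2}/C^q$ onto $C^q/C^{2q}$ and sends marked vectors to marked vectors or zero. By descending induction on $q$, we choose a basis of $C^{q/2}/C^q$ that contains the marked vectors and maps into the union of the next basis and zero. To do so, adjoin to the marked vectors one preimage of each vector of the next basis that is not already hit, and complete with vectors from the kernel.

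Again by descending induction, lift each basis vector to an element $b\in C^{q/2}$ such that $b^2$ is a chosen lift or $1$. An arbitrary lift has this property modulo $C^{2q}$, and can be corrected by an element of $C^q$. Multiplying $g_i$ and $h_i$ by elements of $C$, we may assume that each of $g_i^2,h_i^2$ is a chosen lift or $1$. Let $\Sigma$ consist of $0$ and all products of distinct elements $1+b$, with $b$ a chosen lift. Then $\Sigma$ is a monoid that spans $KC$, and it has at most $|C|$ nonzero elements.

Put $x_i=1+g_i$ and $y_i=1+h_i$. Their squares lie in $\Sigma$, and elements with different subscripts commute because $C\cap H'=1$. As the squares are central, $x_iy_i$ commutes with $y_ix_i$, and $g_ih_i$ commutes with $h_ig_i$. Since $(g_i,h_i)$ has order $m=m_i$, we obtain
\[(x_iy_i)^m+(y_ix_i)^m=(g_ih_i+h_ig_i)^m=(h_ig_i)^m\bigl(1+(g_i,h_i)^m\bigr)=0.\]
Hence the products $\sigma a_1\cdots a_r$, with $\sigma\in\Sigma$ and $a_i$ an alternating word in $x_i,y_i$ of length at most $2m_i$, form a monoid. This monoid spans $KH$ and has at most $|C|\prod 4m_i=|H|$ nonzero elements, all but one of which lie in the radical.
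\end{proof}

The generators used next for $Q_8$ are due to Dade~\cite{Dade}; see also~\cite{Paris}. In the semidihedral case, the first substitution is in the spirit of Bondarenko and Drozd~\cite{BD}, and the second absorbs the remaining socle term.

\begin{Prop}\label{p:exceptional}
The algebra $KG$ has a filtered multiplicative basis if $G$ is semidihedral, or if $G=Q_8$ and $K$ contains a primitive cube root of unity $\omega$.
\end{Prop}
\begin{proof}
Let $|G|=4m$. It suffices to find algebra generators $x,y\in J$ such that
\[x^2=(yx)^{m-1}y,\qquad x^2y=0,\qquad y^2\in\{yxy,xyx\}.\]
Indeed, then $(xy)^m=x^3=(yx)^m$, and both alternating words of length $2m+1$ vanish. Substituting for a square lengthens a word, so every nonzero word equals an alternating one. There are thus at most $4m$ nonzero values of words, and they form the required basis.

Let $G=\langle a,h\mid a^{2m}=h^2=1,\ hah=a^{m-1}\rangle$ with $m\geq 4$. Put $g=ha$, $t=g^2=a^m$, $x_0=1+g$ and $y_0=1+h$. Then $e=[x_0,y_0]=a+a^{m-1}$ is central, $e^m=0$ and $e^{m-2}t=e^{m-2}$. The element $\rho=gh=(1+x_0)(1+y_0)$ satisfies $\rho^2=e\rho+t$ and $\rho^m=t$. So \eqref{eq:power} yields
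\[x_0^2=1+t=ef+e^{m-1}(x_0+y_0+x_0y_0)\]
for some $f\in e\mathbb F_2[e]$. Set
\[x=x_0+fy_0+e^{m-2}x_0y_0,\qquad y=(1+x)y_0.\]
These generate $KG$. Using $y_0^2=0$ and $e^m=0$, we find that
\[x^2=x_0^2+ef+e^{m-1}x_0=e^{m-1}(1+x_0)y_0=e^{m-1}y.\]
Also $x^2y_0=0$ and $y_0xy_0=[x,y_0]y_0=ey_0$, whence $y^2=ey=yxy$. Therefore $(yx)^{m-1}y=e^{m-1}y=x^2$ and $x^2y=e^my=0$.

Now let $G=Q_8$, with the usual elements $i,j,k$ and central involution $t$. The elements $x=i+\omega j+\omega^2k$ and $y=i+\omega^2j+\omega k$ lie in $J$ and are independent modulo $J^2$. One computes $x^2=(1+t)y$, $y^2=(1+t)x$ and $[x,y]=(1+t)(i+j+k)$. Thus $x^2y=0=xy^2$. The sum of the elements of $G$ annihilates $y$, and so $yxy=[x,y]y=(1+t)y=x^2$. Similarly, $xyx=y^2$.
\end{proof}

\section{The relations of a basis in characteristic two}

Fix a $2$-group $G$ and a filtered multiplicative basis $\mathfrak B$ of $A=KG$, with generators $X$. By Corollary~\ref{c:braid}, distinct generators $x,y$ commute in $A$, or in $R$, if and only if $m(x,y)=1$.

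\subsection{Normal forms}

\begin{Prop}\label{p:matching}
The square of each generator is central in $R$. Each generator fails to commute with at most one other generator.
\end{Prop}
\begin{proof}
Suppose that $m=m(x,y)\geq 2$. Apply the coproduct of $R$ to $(xy)^m=(yx)^m$, project the left tensor factor to $\ov R$, and extract the coefficient of $(yx)^{m-2}y$. This word is obtained from $(xy)^m$ precisely by deleting the first letter and any two adjacent later letters. It is obtained from $(yx)^m$ precisely by deleting the last letter and any two adjacent earlier letters. The deleted letters form the right tensor factor, and so
\[(m-1)(xxy+xyx)=(m-1)(yxx+xyx)\]
in $R$. As $m$ is even, $x^2y=yx^2$.

Suppose that $x$ commutes with neither of two distinct generators $y,y'$. Let $R'$ be the subalgebra of $\ov R$ generated by $x,y,y'$, and let $N=\dim R'$. Since $R'$ is free over $\ov R_{xy}$, we have $\dim xR'=N/2$ and $\dim(xR'\cap yR')=N/(4m(x,y))$. The same applies to the other two pairs. The right ideals $xR',yR',y'R'$ are spanned by subsets of a single basis. Inclusion-exclusion shows that their sum has dimension at least
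\[\frac{3N}{2}-\frac N8-\frac N8-\frac N4=N.\]
This is impossible, as the sum does not contain $1$.
\end{proof}

Thus $X$ consists of a set $U$ of central generators and noncommuting \emph{pairs} $\{x_i,y_i\}$, for $1\leq i\leq r$. The generators outside a given pair commute with it, and we call them \emph{foreign} to it. Put $m_i=m(x_i,y_i)$ and $c_i=[x_i,y_i]$. Write $R_1=V_0\oplus V_1\oplus\cdots\oplus V_r$, where $V_0$ is spanned by $U$ and $V_i$ by $x_i,y_i$. We drop subscripts when a single pair is under discussion. Notice that $\tau=(xy)^m=(yx)^m$ is central in $A$. We regard $\tau$ as beginning, and ending, with either letter.

Let $P\subseteq\mathfrak B$ consist of $U$ and those powers $x^q$, with $x\in X$, that are nonzero in $R$. Let $\Sigma$ consist of $0$ and all products of distinct elements of $P$, including $1$. A \emph{normal form} is a product $\sigma a_1\cdots a_r$, where $\sigma$ is a product of distinct elements of $P$ and $a_i$ is an alternating word in $x_i,y_i$ of length at most $2m_i$. The two words of length $2m_i$ are identified. We call $a_i$ the \emph{$i$th part}.

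\begin{Prop}\label{p:normal}
The normal forms give a basis of $R$, and so each element of $\mathfrak B$ has a unique normal form. The Lie algebra $L$ has as a basis $X\cup P$ together with the elements $c_i^n$, where $n=1,2,4,\ldots,m_i/2$.
\end{Prop}
\begin{proof}
In $R$, the element $c_i$ is central, and $c_i^n=(x_iy_i)^n+(y_ix_i)^n$ when $n$ is a power of $2$. In particular, $c_i^{m_i}=0$. The listed elements therefore span a restricted subalgebra containing $X$, which must be $L$. For $n<m_i$, the words $(x_iy_i)^n$ and $(y_ix_i)^n$ are distinct in $\ov R$ and are not annihilated by $\partial_{x_i}$. This derivation annihilates $P$ and all words in foreign generators. So the words occurring in the list have distinct nonzero values, and the list is linearly independent. By the PBW theorem, $\dim R=2^{|P|}\prod 4m_i$. This is the number of normal forms, and the normal forms span $R$ by Proposition~\ref{p:matching}.
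\end{proof}

We shall repeatedly use the following observation.
\begin{equation}\label{eq:delete}
\begin{minipage}{0.85\textwidth}
If the $i$th part of a normal form $s$ begins with $x$, then $\partial_xs$ involves the normal form obtained by deleting that letter.
\end{minipage}
\end{equation}
Indeed, deleting an interior letter creates a square and leads to a shorter part or to zero, while deleting a last letter $x$ gives a different alternating word.

\begin{Lemma}\label{l:Sigma}
The set $\Sigma$ is a central submonoid of $A$.
\end{Lemma}
\begin{proof}
If $x$ belongs to the pair $\{x,y\}$ and $x^2\in P$, then $x^2y=yx^2\neq 0$ in $R$, and so $x^2y=yx^2$ in $A$. Thus $P$ is central. If $b\in P$, then every derivation annihilates $b^2$. By \eqref{eq:delete}, we conclude that $b^2\in\Sigma$. In a product of elements of $P$, replacing a repeated factor by the normal form of its square either lengthens the underlying word, or keeps its length and lowers the number of factors. As $J$ is nilpotent, this process ends in $\Sigma$.
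\end{proof}

\subsection{Squares of generators}

\begin{Prop}\label{p:types}
Let $\{x,y\}$ be a pair. Then $x^2$ is of one of the following types.
\begin{enumerate}
\item[(0)] $x^2\in\Sigma$.
\item[(1)] $x^2=b(xy)^jx$, where $1\leq j<m$ and $b$ is a normal form whose part in $x,y$ is empty.
\item[(2)] $x^2=\sigma(yx)^{m-1}y$, where $\sigma$ is a possibly empty product of squares of generators, each lying in $P$.
\end{enumerate}
\end{Prop}
\begin{proof}
We may assume that $w=x^2$ is nonzero, of level $\ell\geq 3$, so that $x^2=0$ in $R$. Let $a$ be the part of $w$ in $x,y$. Since $w$ commutes with $x$, the word $a$ is one of $1$, $(xy)^jx$ with $0\leq j<m$, $(yx)^{m-1}y$ or $\tau$.

Let $x'\in X$ and write $D_{x'}(x)=\lambda+\delta$ with $\lambda\in K$ and $\delta\in J$. Then
\[xD_{x'}(w)=x[\delta,x]=x\delta x+w\delta\equiv x\delta x\pmod{J^{\ell+1}}.\]
Consider $xsx$ with $1\neq s\in\mathfrak B$. Either it can be written as a word containing $x^2$ and a further letter, and so lies in $J^{\ell+1}$, or it is a normal form with part $(xy)^jx$ for some $j\geq 1$. Hence the element $x\partial_{x'}(w)$ of $R_\ell$ involves only normal forms with such parts.

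Taking $x'=x$ and using \eqref{eq:delete} excludes $a=x$ and $a=\tau$. Suppose that $a=1$ or $a=(yx)^{m-1}y$, so that $xa=x$ or $xa=\tau$. Then $\partial_{x'}w=0$ for all foreign $x'$. So all the other parts of $w$ are empty by \eqref{eq:delete}, and no element of $U$ is among the distinct factors from $P$ in $w$. This gives types (0) and (2). The remaining possibilities for $a$ give type (1).
\end{proof}

To restrict type (2) we must compose derivations.

\begin{Lemma}\label{l:matrix}
For each pair $\{x,y\}$, the following matrix is invertible:
\[\begin{pmatrix}\langle D_xx,x\rangle&\langle D_xy,x\rangle\\ \langle D_yx,y\rangle&\langle D_yy,y\rangle\end{pmatrix}.\]
\end{Lemma}
\begin{proof}
We have $D_\varphi^2=D_{\varphi^2}$, where $\varphi^2(g)=\varphi(g)^2$. The Frobenius map preserves linear independence of vectors of coordinates. So $\varepsilon D_x^2$ and $\varepsilon D_y^2$ are linearly independent functionals on $J/J^2$. The matrix records their values at $x$ and $y$, and it suffices to show that they vanish at each foreign generator $x'$.

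For any derivation $D$ we have $[Dx',y]=[x',Dy]$. Modulo $J^3$, the left side is $\langle Dx',x\rangle c$, while the right side is zero or a multiple of the element $c_k$ of another pair. Thus $\langle Dx',x\rangle=0$, and likewise $\langle Dx',y\rangle=0$.
\end{proof}

\begin{Prop}\label{p:type2}
Suppose that $x^2$ is of type (2). Then either $y^2=yxy$, or else $m=2$, $x^2=yxy$ and $y^2=xyx$. In both cases $x^2y=0=yx^2$.
\end{Prop}
\begin{proof}
Write $w=x^2=\sigma a$ with $a=(yx)^{m-1}y$, and let $\ell$ be its level. Assume that $y^2\neq yxy$. Let $\psi(v)$ denote the coefficient of $w$ in $v\in A$.

Suppose that $xs=w$ with $s\in\mathfrak B$. The part of $s$ in $x,y$ must begin with $x$, for otherwise $xs$ is a normal form whose part begins with $x$. Comparing levels then gives $s=x$. Similarly, $sx=w$ only if $s=x$. Thus $\psi$ vanishes on $[A,x]$. Since $Dw=[Dx,x]$, we get $\psi(Dw)=0$ for each derivation $D$.

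We now compute $\psi(Dw)$ from $Dw=D(\sigma)a+\sigma D(a)$. If $x'$ belongs to the $k$th pair, then $D(x'^2)=[Dx',x']\in Kc_k+J^3$, and if $x'\in U$, then $D(x'^2)=0$. So $D(\sigma)a$ lies in $J^\ell$, and its class in $R_\ell$ is a combination of elements $\sigma'c_ka$ with $\sigma'\in\Sigma$. For a foreign pair such an element has a nonempty $k$th part, and for our own pair $ca=y^2(xy)^{m-1}x$ in $R$. Hence $\psi(D(\sigma)a)=0$.

The element $\sigma D(a)$ is a combination of words obtained by replacing one letter of $a$ with an element of $\mathfrak B$. An element of $J^2$ gives level greater than $\ell$. A different generator gives a shorter part in $x,y$, or again level greater than $\ell$. Replacing letters by themselves contributes
\[(m-1)\langle Dx,x\rangle+m\langle Dy,y\rangle=\langle Dx,x\rangle.\]
It remains to consider deletions. Deleting an end letter gives level $\ell-1$. Deleting an interior $y$ gives a word containing $x^2$ and further letters, which lies in $J^{\ell+1}$. Deleting an $x$ gives $\sigma(yx)^jy^2(xy)^k$ with $j+k=m-2$. If $y^2\in\Sigma$, then this is zero, or has a part of even length, or contains $x^2$ and further letters. If $y^2\notin\Sigma$, then it lies in $J^{\ell+1}$ unless $y^2$ has level $3$. By our assumption and Proposition~\ref{p:types}, level $3$ means that $m=2$ and $y^2=xyx$, and then the word is $\sigma xyx$. So no deletion gives $w$.

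We conclude that $\langle Dx,x\rangle=0$ for all $D$. By Lemma~\ref{l:matrix}, both $\langle D_yx,y\rangle$ and $\langle D_xy,x\rangle$ are nonzero. Therefore $D_y(x^2)=[D_yx,x]$ and $D_x(y^2)=[D_xy,y]$ are nonzero multiples of $c$ modulo $J^3$. The first fact forces $\ell=3$, that is, $m=2$ and $x^2=yxy$. Then $y^2\equiv D_x(yxy)=[D_xx,x]$ modulo $J^3$, and this lies in $Kc+J^3$. So $y^2\in J^3$. The second fact now shows that $y^2$ has level $3$ and is not in $\Sigma$. Hence $y^2=xyx$.

For the last statement, suppose first that $y^2=yxy$. Then $x^2y=\sigma\tau y=yx^2$. Also $\tau y=(xy)^{m-1}xy^2=\tau xy=x\tau y$, whence $\tau y=0$. In the other case, $x^2y=y(x^2y)x$ and $yx^2=x(yx^2)y$, and so both vanish by nilpotence.
\end{proof}

If $x^2=b(xy)^jx$ is of type (1), then $x^2=xvx$ with $v=b(yx)^{j-1}y$. In this case put $\til x=(1+v)x$, so that $\til x^{\,2}=0$. For every other generator put $\til x=x$. As $\til x\equiv x$ modulo $J^2$, these elements again generate $A$.

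\begin{Prop}\label{p:central.squares}
In type (1), the element $b$ is central in $A$. Consequently, each $\til x^{\,2}$ is central, the elements $\til x_i,\til y_i$ commute with all generators foreign to the $i$th pair, and $\kappa_i=[\til x_i,\til y_i]$ is central.
\end{Prop}
\begin{proof}
Let $w=x_i^2$ be of type (1), with $b=\sigma\prod_{k\neq i}a_k$. Fix $k\neq i$ and write $x,y,m$ for $x_k,y_k,m_k$. We show that $\sigma a_k$ commutes with $x$ and $y$, using the fact that $w$ does.

This is clear if $a_k$ is $1$ or $\tau$. If $a_k$ is nonempty and of length less than $2m-1$, say beginning with $x$, then $yw\neq wy$ in $R$. So we may assume that $a_k=(xy)^{m-1}x$. This commutes with $y$, and
\[xa_k=x^2(yx)^{m-1},\qquad a_kx=(xy)^{m-1}x^2.\]
These are equal if $x^2$ is of type (1), and both vanish if $x^2$ is of type (2), by Proposition~\ref{p:type2}. Suppose that $x^2\in\Sigma$. Then $\sigma x^2\in\Sigma$ by Lemma~\ref{l:Sigma}. If $\sigma x^2\neq 0$, then $xw$ and $wx$ are different normal forms. Hence $\sigma x^2=0$, and again $\sigma a_k$ commutes with $x$.

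Squares of type (0) and (2) are central by Lemma~\ref{l:Sigma} and Proposition~\ref{p:type2}. Finally, $[\kappa_i,\til x_i]=[\til x_i^{\,2},\til y_i]=0$, and symmetrically for $\til y_i$.
\end{proof}

\begin{Cor}\label{c:kappa}
We have $\kappa_i^{m_i}=0\neq\kappa_i^{m_i-1}$.
\end{Cor}
\begin{proof}
The leading term of $\kappa$ is $c$, and $c^{m-1}\neq 0$ in $R$. Let $\mathcal O$ be the center of $A$. The differences $\til x-x$ and $\til y-y$ are $\mathcal O$-combinations of words in $x,y$ of length at least $2$. By iterated substitution, $x$ and $y$ lie in the $\mathcal O$-algebra generated by $\til x,\til y$. This is a quotient of a quaternion algebra over $\mathcal O$, with $a\mapsto\til x$ and $b\mapsto\til y$.

Lift $x$ and $y$ to the quaternion algebra. Modulo the radical of $\mathcal O$, the lifts lie in $a+Kab$ and $b+Kab$, and so their product is $ab$. Hence the two products of the lifts have the same norm and the same trace $e$, and $e$ is a unit multiple of $\kappa$. By \eqref{eq:quadratic} and \eqref{eq:power},
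\[0=(xy)^m+(yx)^m=e^{m-1}[x,y].\]
As $[x,y]$ lies in $A\kappa$ and has level $2$, it too is a unit multiple of $\kappa$.
\end{proof}

Call a pair \emph{exceptional} if one of its squares is of type (2) with $\sigma=1$. By Proposition~\ref{p:type2}, both squares of an exceptional pair vanish in $R$. If in addition $m\geq 4$, then one of $\til x^{\,2},\til y^{\,2}$ is zero.

\section{The classification}

We retain the notation of Section~5 and write $Z$ for the center of $G$. For $g\in G$, let $\bar g\in R_1$ be the class of $g+1$.

\subsection{The structure of the group}

\begin{Prop}\label{p:group}
There are elements $g_i,h_i\in G$, for $1\leq i\leq r$, with the following properties.
\begin{enumerate}
\item The image of $Z$ spans $V_0$, and $\bar g_i,\bar h_i$ form a basis of $V_0\oplus V_i$ modulo $V_0$. In particular, $G$ is generated by $Z$ and the $g_i,h_i$.
\item Elements with different subscripts commute, and $g_i^2,h_i^2\in Z$.
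\item The commutator $z_i=(g_i,h_i)$ has order $m_i$ and is inverted by $g_i$. The leading term of $z_i+1$ is a nonzero multiple of $c_i$, and $G'=\langle z_1\rangle\times\cdots\times\langle z_r\rangle$.
\item The images of $\til x_i,\til y_i$ in $K[G/ZG']$ are supported on the subgroup generated by $g_i,h_i$.
\end{enumerate}
\end{Prop}
\begin{proof}
The class sum of a noncentral element $g$ lies in $J^2$. Modulo $J^3$ it equals $\sum[\bar g,\bar h]$, where $h$ runs over coset representatives of $C_G(g)$. The map $h\mapsto[\bar g,\bar h]$ is a homomorphism to the additive group of $R_2$. So this sum is nonzero only if $C_G(g)$ has index $2$ and the image of the map has order $2$. In that case $[\bar g,-]$ has rank one on $R_1$. Hence $\bar g\in V_0\oplus V_j$ for some $j$, and the class sum has leading term in $Kc_j$.

The element $\kappa_i$ is central and is a commutator in $A$, so it is a combination of noncentral class sums. Thus there is a conjugacy class $\{a_i,a_iz\}$ whose sum $e_i=a_i(1+z)$ has as leading term a nonzero multiple of $c_i$. Moreover, $\bar a_i\in(V_0\oplus V_i)\setminus V_0$. The normal subgroup $C_G(a_i)$ centralizes $z$, and the elements outside it invert $z$. So $N_i=\langle z\rangle$ is normal and $A/Ae_i=K[G/N_i]$.

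The commutators $[a_i,\til x_i]$ and $[a_i,\til y_i]$ lie in $Ae_i$, since $a_i$ is central in $G/N_i$. They also lie in $A\kappa_i$, by Proposition~\ref{p:central.squares}. One of them has level $2$, and so is a unit multiple of both $e_i$ and $\kappa_i$. Therefore $A\kappa_i=Ae_i$. This ideal has nilpotency index $|N_i|$, whence $|N_i|=m_i$ by Corollary~\ref{c:kappa}. The quotient of $A$ by all the $\kappa_i$ is commutative, so $G'=N_1\cdots N_r$. This group is abelian, since $G'\subseteq C_G(a_i)$ for each $i$. The involutions of the $N_i$ correspond to multiples of the independent elements $c_i^{m_i/2}$ of $L$, and so the product is direct.

Each element of $U$ is a combination of class sums, so the image of $Z$ spans $V_0$. Let $G_i$ be the preimage of the center of $G/N_i$. Its image in $R_1$ lies in $V_0\oplus V_i$. As $\til x_i,\til y_i$ are central in $K[G/N_i]$, they are combinations of class sums there, and so the image of $G_i$ spans $V_0\oplus V_i$. Choose $g_i\in G_i$ with $[\bar a_i,\bar g_i]\neq 0$, and put $h_i=g_ia_i$. Then (1) holds, and $(g_i,h_i)=z^{-1}$, which gives (3).

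For $i\neq j$ we have $(G_i,G_j)\subseteq N_i\cap N_j=1$. The squares $g_i^2$ and $h_i^2$ centralize $a_i$, and hence centralize both $g_i$ and $h_i$. This proves (2). Finally, noncentral class sums of $G/N_i$ vanish in the algebra of any abelian quotient, which yields (4).
\end{proof}

Put $t_i=z_i^{m_i/2}$, so that $T=Z\cap G'=\langle t_1\rangle\times\cdots\times\langle t_r\rangle$. Let $M_i$ be the normal subgroup generated by $Z$ and the $g_j,h_j$ with $j\neq i$. The group $\ov V=G/ZG'$ is elementary abelian and $K\otimes\ov V=R_1/V_0$. It is the direct sum of the subgroups $\ov V_i$, of order $4$, generated by the images of $g_i,h_i$. For $x$ in the $i$th pair, write the image of $\til x$ in the group algebra $K\ov V$ as $\sum_{v\in\ov V_i}\xi_x(v)[v]$. Then
\begin{equation}\label{eq:barycenter}
\sum_{v\in\ov V_i}\xi_x(v)\otimes v=x\quad\text{in}\ K\otimes\ov V.
\end{equation}

\begin{Lemma}\label{l:rotation}
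If $m_i\geq 4$, then $z_i\notin ZG_{(3)}$, and $\xi_x(g_ih_i)=0$ for both generators $x$ of the $i$th pair.
\end{Lemma}
\begin{proof}
The group $G/M_i$ is generated by two involutions, and it is nonabelian because $g_i$ does not centralize $z_i$. So it maps onto $\Dih(8)$, with $z_i$ going to the central involution $\zeta$. This map kills $ZG_{(3)}$, which proves the first claim.

Let $\psi(v)$ be the coefficient of $\zeta$ in the image of $v\in A$. A conjugacy class mapping to $\zeta$ is noncentral, and so has even size. Thus $\psi$ vanishes on the center of $A$. It also vanishes on commutators, and squaring is additive modulo commutators. The square roots of $\zeta$ are the two elements of order $4$. Therefore $0=\psi(\til x^{\,2})=\xi_x(g_ih_i)^2$.
\end{proof}

\subsection{Central involutions}

Our next goal is to show that $t_i$ is not a product of squares of certain elements.

\begin{Prop}\label{p:not.square}
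Let $m_i\geq 4$. Then $t_i\notin M_i^2$. If the $i$th pair is not exceptional, then $t_i\notin\langle g_i^2,h_i^2\rangle M_i^2$.
\end{Prop}
\begin{proof}
Let $\mathfrak a$ be the ideal of $A$ generated by $P$ and the generators foreign to the $i$th pair. It is spanned by the products $\sigma\omega_1\cdots\omega_r$, with $\sigma\in\Sigma$ and $\omega_k$ a word in $x_k,y_k$, such that $\sigma\neq 1$ or some $\omega_k$ with $k\neq i$ is nonempty. We can bring such a product to normal form by using the relations $(x_ky_k)^{m_k}=(y_kx_k)^{m_k}$, substituting for squares, and multiplying in $\Sigma$. This terminates, since each substitution lengthens the word or moves a square into $\sigma$. By Proposition~\ref{p:types}, each step preserves the stated condition. Hence $\mathfrak a$ is spanned by the normal forms other than the alternating words in $x_i,y_i$.

Drop the subscript $i$ and work in $\mathcal D=A/\mathfrak a$, whose radical we again call $J$. We have shown that $\gr\mathcal D\cong\ov R_{xy}$. In particular, $J^{2m+1}=0$. The center of $\ov R_{xy}$ is spanned by the powers of $c$ and the words of length at least $2m-1$. It follows that
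\[Z(\mathcal D)=K[\kappa]+J^{2m-1}.\]
Here $\kappa J^{2m-1}=0$, and squares of central elements lie in $K[\kappa]$. Since $g,h$ generate $\mathcal D$, the group $M_i$ maps into $Z(\mathcal D)$. So $M_i^2$ maps into $K[\kappa]$.

Consider the subring
\[\mathcal S=K[\kappa]+K\kappa^{m-1}(1+g)+K\kappa^{m-1}(1+h).\]
Its nonzero elements have level less than $2m$, whereas $\kappa^{m-1}(1+g)(1+h)$ has level $2m$. Hence $\kappa^{m-1}gh\notin\mathcal S$.

Put $\rho=gh$, $n=g^2h^2$ and $e=gh+hg=g^2e_i$. Then $e$ is central of level $2$, and $\rho^2=e\rho+n$. Also $\rho^2=nz$, so that $\rho^m=n^{m/2}t$. Now $e^2\in\kappa^2K[\kappa]$, the element $e^{m-1}$ is a nonzero scalar multiple of $\kappa^{m-1}$, and $n^{m/2}$ is a unit of $K[\kappa]$ because $m\geq 4$. Thus \eqref{eq:power} gives
\[t\in\lambda\kappa^{m-1}gh+K[\kappa]\]
with $\lambda\in K\setminus\{0\}$. So $t\notin\mathcal S$, and the first claim follows.

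If the pair is not exceptional, then $\til x^{\,2}=\til y^{\,2}=0$ in $\mathcal D$. Applying \eqref{eq:quadratic} over $K[\kappa]$, we get $g^2=\alpha g+\beta$ with $\alpha,\beta\in K[\kappa]$. As $g^2$ commutes with $h$, we have $\alpha e=0$, and so $\alpha\in K\kappa^{m-1}$. Hence $g^2\in\mathcal S$, and likewise $h^2\in\mathcal S$. This proves the second claim.
\end{proof}

\subsection{Choosing generators for the group}

We must now pass from equalities between powers of the generators of $A$ to equalities between powers of group elements. Let $B=G/G'$ and let $\ov Z\cong Z/T$ be the image of $Z$ in $B$. Put $W_q=B^q/\ov Z^q$, and let $\pi_q\colon\ov V\to W_q$ be the surjection induced by taking $q$th powers. Let $\Lambda_q$ be the set of distinct nonzero elements $x^q\in R$, with $x\in X$, that are not of the form $u^q$ with $u\in U$. Say that a pair $\{x,y\}$ \emph{meets} $\lambda\in\Lambda_q$ if $\lambda\in\{x^q,y^q\}$.

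By the PBW theorem and Proposition~\ref{p:group}, the algebra $R/(c_1,\ldots,c_r)$ has dimension $|B|$, and hence equals $\gr KB$. The distinct nonzero powers $x^q$ remain independent in it, by Proposition~\ref{p:normal}, and they span $K\otimes B^q/B^{2q}$. The image of $\ov Z^q$ spans the same subspace as the $u^q$. Consequently, $\Lambda_q$ is a basis of $K\otimes W_q$, and $K\otimes\pi_q(\ov V_i)$ is spanned by the elements met by the $i$th pair.

For $q=2$ we also need to keep track of commutators. Put $\widehat W_2=G_{(2)}/G_{(3)}Z^2$, written additively, and let $s_2\colon\ov V\to\widehat W_2$ be the quadratic map induced by squaring. Then $W_2=\widehat W_2/\langle z_1,\ldots,z_r\rangle$, and $K\otimes\widehat W_2$ has basis $\Lambda_2\cup\{c_1,\ldots,c_r\}$. The extension of $s_2$ to $K$ satisfies
\begin{equation}\label{eq:square}
s_2(\alpha x_i+\beta y_i)=\alpha^2x_i^2+\beta^2y_i^2+\alpha\beta c_i.
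\end{equation}
In particular, two elements of $s_2(\ov V_i)$ with the same image in $W_2$ differ by $0$ or $z_i$. For $q\geq 4$, put $\widehat W_q=W_q$ and $s_q=\pi_q$.

Call the $i$th pair \emph{split} if $\pi_2(\ov V_i)=0$. Exceptional pairs are split.

\begin{Prop}\label{p:choice}
For each nonsplit pair, one can choose a basis $\gamma(x_i),\gamma(y_i)$ of $\ov V_i$, consisting of $g_i,h_i$ if $m_i\geq 4$, so that for every $q$ the distinct nonzero vectors $s_q(\gamma(x))$ map bijectively to a basis of $W_q$.
\end{Prop}
\begin{proof}
For $\lambda=x^q\in\Lambda_q$, with $x$ in the $i$th pair, define an element of the group algebra $K\widehat W_q$ by
\[f_\lambda=\sum_{v\in\ov V_i,\ \pi_q(v)\neq 0}\xi_x(v)^q[s_q(v)].\]
It is nonzero by \eqref{eq:barycenter}. We claim that it depends only on $\lambda$. Indeed, $\til x=x$, and $\lambda$ determines the element $x^q$ of $A$. For $q\geq 4$, we obtain $f_\lambda$ from the image of $x^q$ in $K[B^q]$ by projecting to $KW_q$ and dropping the term at $0$. For $q=2$, take the image of $x^2$ in $K[G/G_{(3)}Z^2]$ and retain the terms at those elements of the central subgroup $\widehat W_2$ that are nonzero in $W_2$. This operation kills commutators, and so it produces $f_\lambda$.

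We make the choice in one of two ways.

Suppose first that $\pi_2$ is injective on $\ov V_i$. Let $q_i$ be the largest $q$ for which $\pi_q$ is injective on $\ov V_i$, and let $\lambda=x_i^{q_i}$ and $\mu=y_i^{q_i}$. By \eqref{eq:barycenter}, we can select distinct vectors in the images in $W_{q_i}$ of $\supp f_\lambda$ and $\supp f_\mu$. Make this selection depend only on $\{\lambda,\mu\}$, and let $\gamma(x_i),\gamma(y_i)$ be the respective preimages in $\ov V_i$. Then $\xi_x(\gamma(x))\neq 0$ for both generators. If $m_i\geq 4$, then we have chosen $g_i,h_i$, by Lemma~\ref{l:rotation}.

Suppose next that $\pi_2$ has kernel $\{0,v_0\}$ on $\ov V_i$. Let $v_1,v_2$ be the other two vectors, and let $\lambda$ be the element of $\Lambda_2$ met by the pair. We have
\[s_2(v_0)\in\{0,z_i\},\qquad s_2(v_1)+s_2(v_2)=s_2(v_0)+z_i.\]
If $s_2(v_0)=z_i$, choose $v_1,v_2$. They have the same image under $s_2$, which is the only point of $\supp f_\lambda$. If $s_2(v_0)=0$, choose $v_0$ and one of $v_1,v_2$ whose image lies in $\supp f_\lambda$. When $m_i\geq 4$, the image of $Z$ in $\widehat W_2$ contains $s_2(g_i)$ and $s_2(h_i)$, but not $z_i$, by Lemma~\ref{l:rotation}. So $v_0=g_ih_i$ in the first case and $v_0\neq g_ih_i$ in the second. Using Lemma~\ref{l:rotation} once more in the second case, we see that we have again chosen $g_i,h_i$.

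Now fix $q$. If $\pi_q$ is injective on $\ov V_i$, \emph{attach} $\gamma(x_i)$ to $x_i^q$ and $\gamma(y_i)$ to $y_i^q$. If $\pi_q(\ov V_i)$ has order $2$, attach each chosen vector with nonzero image in $W_q$ to the element of $\Lambda_q$ met by the pair. By construction, $s_q$ sends the vectors attached to $\lambda$ into $\supp f_\lambda$, and sends all unattached chosen vectors to $0$. We claim that $s_q$ is constant on the vectors attached to $\lambda$. This is clear if only one pair meets $\lambda$. Otherwise, there are two cases.

In the first case, all pairs meeting $\lambda$ have the same image under $\pi_q$, of order $4$. Then they meet the same two elements of $\Lambda_q$, they have the same value of $q_i$, and the same selection was made for all of them. The power map $W_q\to W_{q_i}$ is injective on their common image, so the attached vectors agree in $W_q$. Since $\supp f_\lambda\subseteq s_q(\ov V_i)$ injects into $W_q$, they agree in $\widehat W_q$.

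In the second case, two pairs $i\neq j$ meet $\lambda$ and $\pi_q(\ov V_i)\cap\pi_q(\ov V_j)$ has order $2$. As $\supp f_\lambda\subseteq s_q(\ov V_i)\cap s_q(\ov V_j)$, all its points have the same image in $W_q$. Two distinct such points could only occur for $q=2$, and would differ both by $z_i$ and by $z_j$. So $\supp f_\lambda$ is a single point. This proves the claim.

Hence there are at most $|\Lambda_q|=\dim W_q$ distinct nonzero vectors $s_q(\gamma(x))$. Their images span $W_q$, and the proposition follows.
\end{proof}

\subsection{The main theorem}

We can now assemble the classification.

\begin{Thm}\label{t:main}
Let $G$ be a finite $p$-group and $K$ a field of characteristic $p$.
\begin{enumerate}
\item If $p$ is odd, then $KG$ has a filtered multiplicative basis if and only if $G$ is abelian.
\item If $p=2$, then $KG$ has a filtered multiplicative basis if and only if
\[G\cong H\times S_1\times\cdots\times S_k\times Q_8^{\,l}\]
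for some $k,l\geq 0$, where $H$ is binomial, each $S_j$ is semidihedral, and $l=0$ unless $K$ contains a primitive cube root of unity.
\end{enumerate}
\end{Thm}
\begin{proof}
The first statement is Theorem~\ref{t:odd}. A tensor product of filtered multiplicative bases of local algebras is again such a basis. So sufficiency in (2) follows from Propositions~\ref{p:binomial} and~\ref{p:exceptional}.

Assume that $p=2$ and that $KG$ has such a basis. If the $i$th pair is nonsplit and $m_i=2$, replace $g_i,h_i$ by the two elements of $\{g_i,h_i,g_ih_i\}$ chosen in Proposition~\ref{p:choice}. Their squares are still central. Put $E_i=M_i^2$ if the $i$th pair is split, and $E_i=\langle g_i^2,h_i^2\rangle M_i^2$ otherwise.

We claim that $t_i\notin E_i$. For $m_i\geq 4$ this is Proposition~\ref{p:not.square}, since nonsplit pairs are not exceptional. Let $m_i=2$, so that $t_i=z_i$. The distinct nonzero vectors $s_2(\gamma(x))$, together with $z_1,\ldots,z_r$, form a basis of $\widehat W_2$. The image of $E_i$ lies in the span of the basis vectors other than $z_i$, and the claim follows.

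Since $Z^2\subseteq E_i$, there is a homomorphism $\chi_i\colon Z\to\mathbb F_2$ that vanishes on $Z\cap E_i$ but not at $t_i$. For $j\neq i$ it vanishes at $t_j$, $g_j^2$ and $h_j^2$, as these lie in $M_i^2$. Thus $Z=C\times T$, where $C=\bigcap_i\ker\chi_i$. Moreover, $g_i^2,h_i^2\in C$ for every nonsplit pair.

Let $H$ be generated by $C$ and the $g_i,h_i$ of the nonsplit pairs. Then $C\cap H'\subseteq C\cap T=1$. The group $H/C$ is a quotient of the product of the groups $\Dih(4m_i)$ over these pairs, and its derived subgroup has order $\prod m_i$. The kernel of the quotient map meets the derived subgroup trivially, and so it is central. But the center of this product lies in its derived subgroup, so the kernel is trivial. The isomorphism $C\cong\ov Z$ identifies $W_q$ with a subgroup of $C^{q/2}/C^q$. Hence $H$ is binomial, by Proposition~\ref{p:choice}.

For a split pair, $g_i^2,h_i^2\in TZ^2$. Multiplying $g_i,h_i$ by elements of $Z$, we may assume that their squares lie in $T$. Applying the $\chi_j$ with $j\neq i$ shows that they lie in $\langle t_i\rangle$. So $F_i=\langle g_i,h_i\rangle$ has order $4m_i$, and its derived subgroup has index $4$. By Taussky's theorem~\cite[III.11.9]{Huppert}, it is dihedral, semidihedral or generalized quaternion. The subgroups $H$ and $F_i$ commute with each other and generate $G$. The product of their orders is
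\[|C|\prod_{i=1}^r4m_i=|\ov Z|\,|\ov V|\,|G'|=|G|.\]
Therefore $G$ is their direct product. The dihedral factors can be absorbed into $H$, and it remains to consider the quaternion factors.

Suppose that $F_i\cong Q_8$. Then $s_2(\alpha g_i+\beta h_i)=(\alpha^2+\alpha\beta+\beta^2)z_i$. By \eqref{eq:square}, this form vanishes at the nonzero vector $x_i\in K\otimes\ov V_i$, as the pair is split. So $K$ contains a primitive cube root of unity.

Finally, suppose that $F_i$ is generalized quaternion with $m_i\geq 4$. Its only involution is $t_i$, so $g_i^2=t_i$. By Proposition~\ref{p:not.square}, the pair is exceptional. Hence one of $\til x_i,\til y_i$ has square zero. Projecting to $KF_i$ gives an element of level $1$ with square zero. This defines a homomorphism $K[y]/(y^2)\to KF_i$, and the induced ring homomorphism
\[H^*(F_i,K)\to\Ext^*_{K[y]/(y^2)}(K,K)\]
is nonzero in degree one. The target is a polynomial ring on a class of degree one. But every class of degree one in the cohomology of a generalized quaternion group is nilpotent~\cite[Section~IV.2]{AM}. This contradiction completes the proof.
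\end{proof}

By Proposition~\ref{p:monoid}, Theorem~\ref{t:main} also determines which group algebras of finite $p$-groups in characteristic $p$ occur as blocks of algebras of finite $\mathscr R$-trivial monoids or, more generally, of finite aperiodic monoids.

\end{document}
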